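\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Lf}{\|\nabla f\|_{\infty}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\title[Dimension-free Lipschitz estimates for commuting tuples]{Dimension-free weak type estimates for Lipschitz functions of commuting tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

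\begin{abstract}
Suppose that $f:\R^d\to\R$ is Lipschitz and that each of $\bX$, $\bY$ is a $d$-tuple of commuting self-adjoint elements of a semifinite von Neumann algebra. We prove that
$$\|f(\bX)-f(\bY)\|_{1,\infty}\leq 4\sqrt2\,\Lf\,\Big\|\Big(\sum_{k=1}^d(X_k-Y_k)^2\Big)^{1/2}\Big\|_1,$$
together with a version for commutators.

It follows that the best constant $c(d)$ in the estimate of Caspers, Sukochev and Zanin, which has $\max_k\|X_k-Y_k\|_1$ on the right, satisfies $d\leq c(d)\leq4\sqrt2\,d$. We also obtain dimension-free $L_p$-estimates of optimal order in $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. A Lipschitz function $f:\R^d\to\R$ defines a map
\begin{equation}\label{map}
\bX=(X_1,\ldots,X_d)\mapsto f(\bX)
\end{equation}
on tuples of commuting self-adjoint elements of $\M$. We study how the Lipschitz properties of this map depend on the number of variables.

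For $d=1$ the subject begins with Krein's question \cite{Krein} whether \eqref{map} inherits the Lipschitz property from $f$. It does not for the trace norm \cite{Far}. Potapov and Sukochev \cite{PS} showed that it does for the $L_p$-norms with $1<p<\infty$, and the best constant is then of order $p^2/(p-1)$ \cite{CMPS}. At $p=1$, Nazarov and Peller \cite{NP} proved that a rank one perturbation changes $f(X)$ by an element of weak $L_1$. Caspers, Potapov, Sukochev and Zanin \cite{CPSZ} extended this to all trace class perturbations.

For tuples, $L_p$-estimates were found in \cite{KPSS} and \cite{CMPS}. The endpoint estimate is due to Caspers, Sukochev and Zanin \cite{CSZ}, who proved for $\M=B(H)$ that
\begin{equation}\label{csz}
\begin{split}
\|[f(\bA),B]\|_{1,\infty}&\leq c(d)\Lf\max_{k}\|[A_k,B]\|_1,\\
\|f(\bX)-f(\bY)\|_{1,\infty}&\leq c(d)\Lf\max_{k}\|X_k-Y_k\|_1.
\end{split}
\end{equation}
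Their constant $c(d)$ comes from Parcet's Calder\'on--Zygmund theorem \cite{Parcet} on $\R^{d+1}$ and is not estimated. Later work includes BMO estimates \cite{CJSZ}, the H\"ormander--Mikhlin theorem for Schur multipliers \cite{CGPT}, and its recent weak type version by Tian \cite{Tian}. These results also have constants that depend on the dimension. Dimension-free bounds are known for the related Riesz--Schur transforms when $1<p<\infty$, see \cite{GPPR} and the references there.

We prove an endpoint estimate in which $d$ does not appear. For a tuple $\bV=(V_1,\ldots,V_d)$, the column and row norms are
$$\|\bV\|_{p,c}=\Big\|\Big(\sum_kV_k^*V_k\Big)^{1/2}\Big\|_p,\qquad
\|\bV\|_{p,r}=\Big\|\Big(\sum_kV_kV_k^*\Big)^{1/2}\Big\|_p.$$
Both are at most $\sum_k\|V_k\|_p$. We write $[\bA,B]$ for the tuple $([A_k,B])_{k=1}^d$, and $\Lf$ for the Euclidean Lipschitz constant of $f$.

\begin{thm}\label{main}
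Let $f:\R^d\to\R$ be Lipschitz, and let each of $\bA,\bX,\bY$ be a $d$-tuple of commuting self-adjoint elements of $\M$. If $B\in\M$ and all $[A_k,B]$ lie in $L_1(\M)$, then
\begin{equation}\label{main comm}
\|[f(\bA),B]\|_{1,\infty}\leq2\sqrt2\,\Lf\big(\|[\bA,B]\|_{1,c}+\|[\bA,B]\|_{1,r}\big).
\end{equation}
If all $X_k-Y_k$ lie in $L_1(\M)$, then
\begin{equation}\label{main lip}
\|f(\bX)-f(\bY)\|_{1,\infty}\leq4\sqrt2\,\Lf\,\Big\|\Big(\sum_{k=1}^d(X_k-Y_k)^2\Big)^{1/2}\Big\|_1.
\end{equation}
The best constant in either line of \eqref{csz} satisfies $d\leq c(d)\leq4\sqrt2\,d$.
\end{thm}

Inequality \eqref{main lip} is the operator counterpart of $|f(a)-f(b)|\leq\Lf|a-b|$. For normal operators we get the constant $8$, see Corollary \ref{normal}. Theorem \ref{main} is deduced from a bound for the operator
$$\bT_f(\bV)=\sum_{k=1}^dT^{\bA,\bA}_{f_k}(V_k),$$
where $T^{\bA,\bA}_{f_k}$ is the double operator integral with the symbol \eqref{fk}.

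\begin{thm}\label{doi}
Let $f:\R^d\to\R$ be Lipschitz and let $\bA$ be a $d$-tuple of commuting self-adjoint operators affiliated with $\M$. Then
$$\|\bT_f(\bV)\|_{1,\infty}\leq2\sqrt2\,\Lf\big(\|\bV\|_{1,c}+\|\bV\|_{1,r}\big),\qquad\bV\in(L_1\cap L_2)(\M)^d.$$
\end{thm}

In particular, each $T^{\bA,\bA}_{f_k}$ has weak type $(1,1)$ constant at most $4\sqrt2\,\Lf$. This removes the dependence on $d$ from \cite[Theorem 1.2]{CSZ}.

Our last result uses the norms of the non-commutative Khintchine inequality,
$$\|\bV\|_{p,rc}=
\begin{cases}
\inf\{\|\bV'\|_{p,c}+\|\bV''\|_{p,r}:\ \bV=\bV'+\bV''\},&1\leq p\leq2,\\
\max\{\|\bV\|_{p,c},\|\bV\|_{p,r}\},&2<p<\infty.
\end{cases}$$

\begin{thm}\label{rc}
There is an absolute constant $C$ such that, for $f$ and $\bA$ as in Theorem \ref{doi}, for $1\leq p<\infty$ and for $\bV\in(L_p\cap L_2)(\M)^d$,
\begin{align}
\|\bT_f(\bV)\|_p&\leq C\,\frac{p^2}{p-1}\,\Lf\|\bV\|_{p,rc}&&\text{if }p>1,\label{rc p}\\
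\|\bT_f(\bV)\|_{1,\infty}&\leq C\,(1+\log d)\,\Lf\|\bV\|_{1,rc}&&\text{if }p=1.\label{rc 1}
\end{align}
\end{thm}

The corresponding commutator and Lipschitz estimates are in Corollary \ref{cor rc}. By \cite{CMPS}, the order in $p$ is optimal already for $d=1$. The norm in \eqref{rc 1} can be smaller than the one in Theorem \ref{doi} by a factor $\sqrt d$. We have not been able to decide whether the logarithm in \eqref{rc 1} is necessary, see Remark \ref{open}.

Our starting point is the idea of Ouyang, Spector and Stockdale \cite{OSS}, who obtained a dimension-free weak type bound for the classical Riesz transforms by replacing the Calder\'on--Zygmund decomposition with an obstacle problem. Ba\~nuelos, Hormozi and Volberg \cite{BHV} trace this decomposition back to Br\'ezis and Strauss \cite{BS}, and apply it to second order Riesz transforms and to vector fields. For functions, the method rests on the fact that derivatives do not enlarge supports. Here we solve an obstacle problem for tuples of operators, and use instead that a commutator at most doubles the rank. The main point is to control the left and right supports of all $d$ entries of the solution by a single small projection. The outcome is a splitting into a part of small rank and a part that is small in $L_2$, a scheme that also underlies \cite{NP} and \cite{Tian}. The Gaussian averaging used for Theorem \ref{rc} follows Pisier \cite{Pisier} and \cite{GPPR}.

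\section{Preliminaries}

\subsection{General notation}
The letter $C$ denotes absolute constants. We write $g=(g_1,\ldots,g_d)$ for a standard Gaussian vector on a probability space $\Omega$, and $g\cdot\bV=\sum_kg_kV_k$. Maps on operators, including the adjoint and $\re x=\frac12(x+x^*)$, act on tuples entry by entry.

The singular value function of a $\tau$-measurable operator $x$ is
$$\mu(t,x)=\inf\{\|x(1-e)\|_\infty:\ e\in\M\text{ a projection},\ \tau(e)\leq t\}.$$
We refer to \cite{FK} for its properties. The left and right supports of $x$ have the same trace, which we call the rank $\rk(x)$. For measurable $x,y,z$ we have $\rk(x+y)\leq\rk(x)+\rk(y)$ and $\rk(yxz)\leq\rk(x)$. The inequality $\mu(t+s,x+y)\leq\mu(t,x)+\mu(s,y)$ gives
\begin{equation}\label{rank}
\mu(t,x+y)\leq\mu(t/2,x)\leq(2/t)^{1/2}\|x\|_2\qquad\text{if }\rk(y)\leq t/2.
\end{equation}

\subsection{Non-commutative spaces}
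The norm of $L_p(\M)$ is $\|x\|_p=\tau(|x|^p)^{1/p}$, and the quasi-norm of $L_{1,\infty}(\M)$ is $\|x\|_{1,\infty}=\sup_{t>0}t\mu(t,x)$. Both have the \emph{Fatou property}: they are lower semicontinuous for convergence in measure \cite[Section 3]{FK}. Convergence in $L_2(\M)$ and convergence in the operator norm each imply convergence in measure. For fixed $t>0$, the functional $x\mapsto\int_0^t\mu(s,x)\,ds$ is a norm, and it is at most $t^{1/2}\|x\|_2$.

Set $|\bV|=(\sum_kV_k^*V_k)^{1/2}$ and $\|\bV\|_2=\|\bV\|_{2,c}=\|\bV\|_{2,r}$. Viewing $\bV$ as a column matrix, we obtain its \emph{polar decomposition} $V_k=v_k|\bV|$, where $v_k\in\M$ and $\sum_kv_k^*v_k$ is the support of $|\bV|$. In the same way we obtain H\"older's inequality
\begin{equation}\label{holder}
\Big|\sum_k\tau(V_k^*W_k)\Big|\leq\|\bV\|_{p,c}\|\bW\|_{p',c},\qquad\frac1p+\frac1{p'}=1,
\end{equation}
and its analogue for rows.

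The non-commutative Khintchine inequality is needed only for Theorem \ref{rc}. We use its Gaussian form, see \cite{LPP}, \cite[Section 6]{PX} and \cite[Theorem 1.1]{GPPR}.

\begin{thm}\label{khintchine}
For $1\leq p\leq2$ and $\bV\in L_p(\M)^d$,
$$C^{-1}\|\bV\|_{p,rc}\leq\big(\E\|g\cdot\bV\|_p^p\big)^{1/p}\leq\|\bV\|_{p,rc}.$$
\end{thm}

\subsection{Double operator integrals}
Let $\bA$ be a tuple of self-adjoint operators affiliated with $\M$ whose spectral measures commute, and let $E$ be its joint spectral measure. Left and right multiplication by $E$ define a spectral measure on $\R^d\times\R^d$ acting on $L_2(\M)$, see \cite[Section 2.4]{CSZ}. The integral of a bounded Borel symbol $\varphi$ is denoted by $T^{\bA,\bA}_\varphi$, or briefly $T_\varphi$. The map $\varphi\mapsto T_\varphi$ is a $*$-homomorphism, and it turns bounded pointwise convergence into strong convergence. If the joint spectrum $\Sigma$ is finite, then
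\begin{equation}\label{finite sum}
T_\varphi(x)=\sum_{a,b\in\Sigma}\varphi(a,b)E_axE_b,\qquad E_a=E(\{a\}).
\end{equation}

As in \cite{CSZ}, we use the symbols
\begin{equation}\label{fk}
f_k(a,b)=\frac{(f(a)-f(b))(a_k-b_k)}{|a-b|^2}\quad(a\neq b),\qquad f_k(a,a)=0.
\end{equation}
They are real and symmetric, so $\bT_f(\bV^*)=\bT_f(\bV)^*$. Since $\sum_kf_k^2\leq\Lf^2$,
\begin{equation}\label{l2}
\sum_k\|T_{f_k}(x)\|_2^2\leq\Lf^2\|x\|_2^2,\qquad\|\bT_f(\bV)\|_2\leq\Lf\|\bV\|_2,
\end{equation}
the second inequality being dual to the first.

When the $A_k$ are bounded, we put
$$\delta_k(x)=[A_k,x],\qquad\Delta=\sum_{k=1}^d\delta_k^2.$$
These maps are bounded on every $L_p(\M)$, $1\leq p\leq\infty$. On $L_2(\M)$ they are the double operator integrals with symbols $a_k-b_k$ and $|a-b|^2$. Thus $\Delta$ is positive on $L_2(\M)$. It also satisfies $\Delta(x^*)=\Delta(x)^*$.

\section{An obstacle problem for tuples of operators}

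In this section $\tau(1)<\infty$ and the $A_k$ are bounded. We prove the following decomposition.

\begin{thm}\label{decomposition}
Let $\bV\in L_2(\M)^d$ and $\lambda,\eps>0$. There are $\bG,\bU\in L_2(\M)^d$ and a projection $e\in\M$ such that
\begin{equation}\label{dec}
\bV=\bG+(\Delta+\eps)\bU,\qquad\|\bG\|_2^2\leq\lambda\|\bV\|_{1,c},
\end{equation}
and
\begin{equation}\label{dec column}
U_k=U_ke\ \text{ for all }k,\qquad\lambda\tau(e)\leq\|\bG\|_{1,c}\leq\|\bV\|_{1,c}.
\end{equation}
If $\bV=\bV^*$, then $\bG,\bU,e$ can instead be chosen to satisfy \eqref{dec} and
\begin{equation}\label{dec sa}
U_k=eU_ke\ \text{ for all }k,\qquad\lambda\tau(e)\leq2\|\bV\|_{1,c}.
\end{equation}
\end{thm}

We regard $L_2(\M)^d$ as a real Hilbert space with $\langle\bV,\bW\rangle=\re\sum_k\tau(V_k^*W_k)$, and we set
$$\mathcal K=\{\theta\in\M^d:\ |\theta|\leq1\}.$$
This set is convex and weak$^*$ compact. As the trace is finite, it is also weakly compact in $L_2(\M)^d$. By \eqref{holder} and the polar decomposition,
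\begin{equation}\label{duality}
\max_{\theta\in\mathcal K}\langle\bU,\theta\rangle=\|\bU\|_{1,c},\qquad\bU\in L_2(\M)^d.
\end{equation}
We say that $\theta\in\mathcal K$ \emph{norms} $\bU$ if it attains this maximum. Such a tuple plays the role of the sign of $\bU$.

The plan is to solve \eqref{dec} with $\bG$ built from a sign of $\bU$. Testing the equation against that sign bounds $\bG$ from above. On the support of $\bU$ the sign cannot be small, and this bounds $\bG$ from below.

\begin{lem}\label{existence}
Let $\Pi$ be either the identity or $\re$. Let $\lambda,\eps>0$, and let $\bV\in L_2(\M)^d$ satisfy $\Pi\bV=\bV$. There are $\bU=\Pi\bU\in L_2(\M)^d$ and a tuple $\theta$ norming $\bU$ such that
$$\bV=\lambda\Pi\theta+(\Delta+\eps)\bU.$$
\end{lem}

\begin{proof}
In both cases $\Pi$ is an orthogonal projection commuting with $\Delta$. The function
$$J(\theta)=\|(\Delta+\eps)^{-1/2}(\bV-\lambda\Pi\theta)\|_2^2$$
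is convex and continuous, so it has a minimizer $\theta$ on $\mathcal K$. Put $\bU=(\Delta+\eps)^{-1}(\bV-\lambda\Pi\theta)$. Then $\Pi\bU=\bU$, and for every $\eta\in\mathcal K$,
$$0\leq\frac{d}{ds}J(\theta+s(\eta-\theta))\Big|_{s=0}=-2\lambda\langle\bU,\eta-\theta\rangle.$$
Hence $\theta$ norms $\bU$.
\end{proof}

The next lemma is a form of Kato's inequality.

\begin{lem}\label{kato}
If $\eta$ norms $\bU$, then $\langle(\Delta+\eps)\bU,\eta\rangle\geq0$ for all $\eps>0$.
\end{lem}

\begin{proof}
Fix $k$. The map $\exp(is\delta_k)$ is conjugation by the unitary $\exp(isA_k)$, so it preserves $\mathcal K$. Therefore the smooth function $s\mapsto\langle\bU,\exp(is\delta_k)\eta\rangle$ has a maximum at $s=0$. Its second derivative there equals $-\langle\delta_k^2\bU,\eta\rangle$. Summing over $k$ gives $\langle\Delta\bU,\eta\rangle\geq0$. Finally, $\langle\bU,\eta\rangle=\|\bU\|_{1,c}\geq0$.
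\end{proof}

\begin{lem}\label{sign}
Let $\theta$ norm $\bU$ and let $e$ be the support of $|\bU|$.
\begin{enumerate}
\item[(i)] We have $|\theta|\geq e$. If $\theta_k=\eta_k|\theta|$ is the polar decomposition of $\theta$, then $\eta$ also norms $\bU$.
\item[(ii)] If $\bU=\bU^*$, then $U_k=eU_ke$ for all $k$, and $\|\re\theta\|_2^2\geq\frac12\tau(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q=|\bU|$ and let $U_k=v_kq$ be the polar decomposition. Thus $\sum_kv_k^*v_k=e$ and $v_k=v_ke$. Since $\langle\bU,\theta\rangle=\tau(q)$,
$$\sum_k\|(\theta_k-v_k)q^{1/2}\|_2^2=\tau(q^{1/2}|\theta|^2q^{1/2})-2\langle\bU,\theta\rangle+\tau(q)\leq0.$$
It follows that
\begin{equation}\label{theta e}
\theta_ke=v_k,\qquad1\leq k\leq d.
\end{equation}

(i) By \eqref{theta e}, $e(1-|\theta|^2)e=0$. As $0\leq|\theta|\leq1$, this forces $|\theta|e=e$, and hence $|\theta|\geq e$. Moreover $\eta_ke=\eta_k|\theta|e=\theta_ke$. Since $U_k=U_ke$, we get $\langle\bU,\eta\rangle=\langle\bU,\theta\rangle$.

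(ii) Taking adjoints in $U_k=U_ke$ gives $U_k=eU_ke$. Let $h_n=(q+\frac1n)^{-1}$. Then $U_kh_n=v_kqh_n\to v_k$ in $L_2(\M)$. Consequently $v_k=ev_k$ and
$$\tau(v_k^2)=\lim_n\tau(U_kh_nU_kh_n)=\lim_n\|h_n^{1/2}U_kh_n^{1/2}\|_2^2\geq0.$$
By \eqref{theta e} we have $e(\re\theta_k)e=\re v_k$. Therefore
\[
\|\re\theta\|_2^2\geq\sum_k\|\re v_k\|_2^2=\frac12\sum_k\big(\tau(v_k^*v_k)+\tau(v_k^2)\big)\geq\frac12\tau(e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomposition}]
Apply Lemma \ref{existence}, with $\Pi$ the identity for the first assertion and $\Pi=\re$ for the second. Put $\bG=\lambda\Pi\theta$ and let $e$ be the support of $|\bU|$. By Lemma \ref{kato} and \eqref{duality},
\begin{equation}\label{test}
\langle\bG,\eta\rangle\leq\langle\bV,\eta\rangle\leq\|\bV\|_{1,c}\qquad\text{whenever $\eta$ norms $\bU$}.
\end{equation}
The choice $\eta=\theta$ gives $\|\bG\|_2^2=\lambda\langle\bG,\theta\rangle\leq\lambda\|\bV\|_{1,c}$. This proves \eqref{dec} in both cases.

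If $\Pi$ is the identity, take $\eta$ from Lemma \ref{sign}(i). Then
$$\lambda\tau(e)\leq\lambda\tau(|\theta|)=\|\bG\|_{1,c}=\langle\bG,\eta\rangle,$$
and \eqref{test} gives \eqref{dec column}. If $\Pi=\re$, then Lemma \ref{sign}(ii) gives $U_k=eU_ke$ and
$$\tfrac12\lambda^2\tau(e)\leq\|\bG\|_2^2\leq\lambda\|\bV\|_{1,c},$$
which is \eqref{dec sa}.
\end{proof}

\section{Proof of Theorems \ref{doi} and \ref{rc} for finite traces and finite spectra}\label{finite}

Throughout this section $\tau(1)<\infty$, the joint spectrum $\Sigma$ of $\bA$ is finite, and $\Lf\leq1$. By \eqref{finite sum}, every $T_\varphi$ is then bounded on every $L_p(\M)$. The first lemma shows that $T_{f_k}$ turns the term $\Delta\bU$ of the decomposition into a double commutator.

\begin{lem}\label{double}
Fix $\bV\in L_2(\M)^d$ and $\lambda>0$. For each $\eps>0$, let $\bG$ and $\bU$ satisfy \eqref{dec}. Then
$$T_{f_k}(V_j)=T_{f_k}(G_j)+[f(\bA),[A_k,U_j]]+o(1),\qquad1\leq j,k\leq d,$$
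where $o(1)$ denotes a term tending to $0$ in $L_2$ as $\eps\to0$. In particular,
\begin{equation}\label{split}
\bT_f(\bV)=\bT_f(\bG)+[f(\bA),W]+o(1),\qquad W=\sum_kA_kU_k-\sum_kU_kA_k.
\end{equation}
\end{lem}

\begin{proof}
Since $f_k(a,b)|a-b|^2=(f(a)-f(b))(a_k-b_k)$, we have $T_{f_k}(\Delta U_j)=[f(\bA),[A_k,U_j]]$. The remaining term is
$$\eps T_{f_k}(U_j)=\eps T_{f_k}(\Delta+\eps)^{-1}(V_j-G_j).$$
The symbol $\eps f_k(a,b)/(|a-b|^2+\eps)$ vanishes on the diagonal, so it tends to $0$ uniformly on the finite set $\Sigma\times\Sigma$. By \eqref{dec}, $\|V_j-G_j\|_2$ stays bounded.
\end{proof}

\begin{thm}\label{doi finite}
For $\bV\in L_2(\M)^d$ we have $\|\bT_f(\bV)\|_{1,\infty}\leq2\sqrt2\,(\|\bV\|_{1,c}+\|\bV\|_{1,r})$.
\end{thm}

\begin{proof}
{\bf Step 1.} Suppose that $\bV=\bV^*$ and $\|\bV\|_{1,c}=1$. Fix $t>0$, put $\lambda=16/t$, and choose $\bG,\bU,e$ satisfying \eqref{dec} and \eqref{dec sa}. In \eqref{split} we have
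$$W=\Big(\sum_kA_kU_k\Big)e-e\Big(\sum_kU_kA_k\Big).$$
Hence $\rk(W)\leq2\tau(e)$, and
$$\rk([f(\bA),W])\leq4\tau(e)\leq8/\lambda=t/2.$$
By \eqref{rank}, \eqref{l2} and \eqref{dec},
$$\mu(t,\bT_f(\bV))\leq(2/t)^{1/2}\big(\|\bG\|_2+o(1)\big)\leq(2\lambda/t)^{1/2}+o(1)=\frac{4\sqrt2}{t}+o(1).$$
Let $\eps\to0$. By homogeneity, $\|\bT_f(\bV)\|_{1,\infty}\leq4\sqrt2\,\|\bV\|_{1,c}$ for every self-adjoint tuple $\bV$.

{\bf Step 2.} For general $\bV$, apply Step 1 in $M_2(\M)$, with the trace $\mathrm{Tr}\otimes\tau$, to
$$\widetilde A_k=\begin{pmatrix}A_k&0\\0&A_k\end{pmatrix},\qquad
\widetilde V_k=\begin{pmatrix}0&V_k\\V_k^*&0\end{pmatrix}.$$
We have $\|\widetilde\bV\|_{1,c}=\|\bV\|_{1,c}+\|\bV\|_{1,r}$. The operator $\bT_f(\widetilde\bV)$ is off-diagonal with entries $\bT_f(\bV)$ and $\bT_f(\bV)^*$. Its weak $L_1$ quasi-norm is therefore $2\|\bT_f(\bV)\|_{1,\infty}$, and the assertion follows.
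\end{proof}

For Theorem \ref{rc} we need two more weak type estimates. The first represents $\bT_f$ as an average of operators acting on a single entry.

\begin{lem}\label{average}
For $w\in\R^d$, let $S_w$ be the double operator integral with symbol
$$\sigma_w(a,b)=\frac{(f(a)-f(b))\,\big(w\cdot(a-b)\big)}{|a-b|^2+\big(w\cdot(a-b)\big)^2}\quad(a\neq b),\qquad\sigma_w(a,a)=0.$$
For $x\in L_2(\M)$ we have $\|S_wx\|_{1,\infty}\leq4\sqrt2\,\|x\|_1$ and $\|S_wx\|_2\leq\|x\|_2$. Moreover,
$$\bT_f(\bV)=\kappa^{-1}\,\E\,S_g(g\cdot\bV),\qquad\text{where }\ \kappa=\E\frac{g_1^2}{1+g_1^2}.$$
\end{lem}

\begin{proof}
Consider the commuting $(d+1)$-tuple $(A_1,\ldots,A_d,w\cdot\bA)$ and the function $F(a,s)=f(a)$ on $\R^{d+1}$. For this tuple, $S_wx=\bT_F(0,\ldots,0,x)$. The two bounds therefore follow from Theorem \ref{doi finite} and \eqref{l2}.

Now fix $a\neq b$ and put $n=(a-b)/|a-b|$ and $\gamma=g\cdot n$. Then
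$$\sigma_g(a,b)=\frac{f(a)-f(b)}{|a-b|}\cdot\frac{\gamma}{1+\gamma^2}.$$
The variable $\gamma$ is standard Gaussian, and $g-\gamma n$ is centred and independent of $\gamma$. Hence $\E[g_k\sigma_g(a,b)]=\kappa f_k(a,b)$, which is the stated formula.
\end{proof}

The second estimate concerns the adjoint of $\bT_f$. We equip $L_\infty(\Omega)\overline\otimes\M$ with the trace $\E\otimes\tau$.

\begin{lem}\label{adjoint}
For $x\in L_2(\M)$, let $\Gamma x=\sum_kg_k\otimes T_{f_k}(x)$. Then $\|\Gamma x\|_{1,\infty}\leq4\|x\|_1$ and $\|\Gamma x\|_2\leq\|x\|_2$.
\end{lem}

\begin{proof}
The second bound is \eqref{l2}. Let $\|x\|_1=1$ and $t>0$. Decompose $\bV=(x,0,\ldots,0)$ according to \eqref{dec} and \eqref{dec column}, with $\lambda=8/t$. By Lemma \ref{double},
$$\Gamma x=\Gamma G_1+[f(\bA),[g\cdot\bA,U_1]]+o(1).$$
The double commutator has rank at most $4\tau(e)\leq t/2$ in $L_\infty(\Omega)\overline\otimes\M$. By \eqref{rank}, letting $\eps\to0$, we get $\mu(t,\Gamma x)\leq(2\lambda/t)^{1/2}=4/t$.
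\end{proof}

\begin{thm}\label{rc finite}
Inequalities \eqref{rc p} and \eqref{rc 1} hold in the setting of this section.
\end{thm}

\begin{proof}
{\bf Step 1.} Let $1<p\leq2$. By Lemma \ref{average}, interpolation (Lemma \ref{marcinkiewicz}) and Theorem \ref{khintchine},
$$\|\bT_f(\bV)\|_p\leq\kappa^{-1}\E\|S_g(g\cdot\bV)\|_p\leq\frac{C}{p-1}\E\|g\cdot\bV\|_p\leq\frac{C}{p-1}\|\bV\|_{p,rc}.$$

{\bf Step 2.} Let $p>2$ and $x\in L_2(\M)$. By Theorem \ref{khintchine}, Lemma \ref{adjoint} and Lemma \ref{marcinkiewicz},
$$\big\|(T_{f_k}(x))_{k=1}^d\big\|_{p',rc}\leq C\|\Gamma x\|_{p'}\leq Cp\|x\|_{p'}.$$
Each $T_{f_k}$ is self-adjoint on $L_2(\M)$. Using \eqref{holder} for columns and for rows, we obtain
$$|\tau(\bT_f(\bV)^*x)|=\Big|\sum_k\tau(V_k^*T_{f_k}(x))\Big|\leq Cp\|\bV\|_{p,rc}\|x\|_{p'}.$$
By duality, this completes the proof of \eqref{rc p}.

{\bf Step 3.} Let $\bV\in L_2(\M)^d$ with $\|\bV\|_{1,c}=1$, and let $t>0$. Put $\lambda=8d/t$ and choose $\bG,\bU,e$ satisfying \eqref{dec} and \eqref{dec column}. In \eqref{split}, the sum $\sum_kA_kU_k$ has rank at most $\tau(e)$, and so does each of the $d$ terms $U_kA_k$. Hence
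$$\rk([f(\bA),W])\leq2(d+1)\tau(e)\leq t/2.$$
By the first inequality in \eqref{rank},
\begin{equation}\label{ky fan}
t\mu(t,\bT_f(\bV))\leq t\mu\big(t/2,\bT_f(\bG)+o(1)\big)\leq2\int_0^t\mu(s,\bT_f(\bG))\,ds+o(1).
\end{equation}
For $x\in L_2(\M)$ and $w\in\R^d$, splitting the integral at $t/d$ and using Lemma \ref{average} gives
$$\int_0^t\mu(s,S_wx)\,ds\leq(t/d)^{1/2}\|x\|_2+4\sqrt2\,(\log d)\|x\|_1.$$
We apply this with $w=g$ and $x=g\cdot\bG$. By Theorem \ref{khintchine},
$$\E\|g\cdot\bG\|_2\leq\|\bG\|_2\leq(8d/t)^{1/2},\qquad\E\|g\cdot\bG\|_1\leq\|\bG\|_{1,c}\leq1.$$
Since $\int_0^t\mu(s,\cdot)\,ds$ is a norm, the formula in Lemma \ref{average} yields
$$\int_0^t\mu(s,\bT_f(\bG))\,ds\leq\kappa^{-1}\big(\sqrt8+4\sqrt2\log d\big).$$
Letting $\eps\to0$ in \eqref{ky fan}, we conclude that $\|\bT_f(\bV)\|_{1,\infty}\leq C(1+\log d)\|\bV\|_{1,c}$.

By density and the Fatou property, this holds for all $\bV\in L_1(\M)^d$. Taking adjoints gives the same bound with the row norm. Now \eqref{rc 1} follows from the quasi-triangle inequality.
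\end{proof}

\begin{rmk}\label{open}
In $M_{d+1}(\mathbb C)$, with matrix units $e_{jk}$ indexed from $0$, take $A_k=e_{kk}$ and $B=\sum_{k=1}^de_{k0}$. Then $[A_k,B]=e_{k0}$, so $\|[\bA,B]\|_{1,c}=\sqrt d$ and $\|[\bA,B]\|_{1,r}=d$. Thus \eqref{rc 1} is not a formal consequence of Theorem \ref{doi}. Without the logarithm it would contain that theorem, up to the value of the constant. The logarithm enters our proof only because \eqref{dec column} controls the right supports of the $U_k$ but not the left ones, so that $\sum_kU_kA_k$ may have rank $d\tau(e)$. We leave open whether it can be removed.
\end{rmk}

\section{Proof of the main results}

We now return to a general semifinite algebra.

\begin{proof}[Proof of Theorems \ref{doi} and \ref{rc}]
We may assume that $\Lf\leq1$.

{\bf Step 1.} Suppose that $\bA$ has finite joint spectrum $\Sigma$. Consider the projections $z=\sum_{a\in\Sigma}z_a$ with $z_a\leq E_a$ and $\tau(z_a)<\infty$. They commute with $\bA$, and by semifiniteness they increase to $1$. So there is a sequence of them along which $z\bV z\to\bV$ in $L_2(\M)^d$.

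By \eqref{finite sum}, $\bT_f(z\bV z)$ can be computed in the algebra $z\M z$ with the tuple $z\bA$, where Theorems \ref{doi finite} and \ref{rc finite} apply. Compression by $z$ increases neither the row norms nor the column norms, and hence it does not increase $\|\cdot\|_{p,rc}$. Since $\bT_f(z\bV z)\to\bT_f(\bV)$ in $L_2(\M)$, the Fatou property gives all the required inequalities.

{\bf Step 2.} For general $\bA$, choose Borel maps $\rho_n:\R^d\to\R^d$ with finite range such that $\rho_n(a)\to a$ for every $a$. Step 1 applies to $\bA_n=\rho_n(\bA)$, and
$$T^{\bA_n,\bA_n}_{f_k}=T^{\bA,\bA}_{f_k\circ(\rho_n\times\rho_n)}.$$
The symbols on the right are bounded by $1$ and converge pointwise to $f_k$. Indeed, $f_k$ is continuous off the diagonal, and on the diagonal all these symbols vanish. Hence $T^{\bA_n,\bA_n}_{f_k}(V_k)\to T^{\bA,\bA}_{f_k}(V_k)$ in $L_2(\M)$, and the Fatou property applies once more.
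\end{proof}

To pass to commutators we use a variant of \cite[Lemma 5.3]{CSZ} that is valid in every semifinite algebra. Let $\bA$ be bounded. The $\delta_k$ are commuting bounded maps on each $L_p(\M)$, $1\leq p\leq\infty$. Expanding in power series, we find
\begin{equation}\label{heat}
\E\,\pi_{t,g}=\exp(-t\Delta),\qquad\E[g_k\pi_{t,g}]=i\sqrt{2t}\,\delta_k\exp(-t\Delta),\qquad t>0,
\end{equation}
where $\pi_{t,g}=\exp(i\sqrt{2t}\sum_kg_k\delta_k)$ is conjugation by the unitary $\exp(i\sqrt{2t}\,g\cdot\bA)$. In particular,
$$R_\eps=\eps(\Delta+\eps)^{-1}=\int_0^\infty\eps\exp(-\eps t)\exp(-t\Delta)\,dt$$
is an average of unitary conjugations. It is therefore a contraction for all $L_p$-norms and all row and column norms. Define
$$\bT_f^\eps(\bV)=\Big[f(\bA),(\Delta+\eps)^{-1}\sum_k\delta_k(V_k)\Big].$$
This map is bounded from $L_p(\M)^d$ to $L_p(\M)$ for $1\leq p\leq\infty$. Comparing symbols, we see that
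\begin{equation}\label{regularized}
\bT_f^\eps(\bV)=\bT_f(\bV-R_\eps\bV),\qquad\bV\in L_2(\M)^d.
\end{equation}

\begin{lem}\label{commutator}
Let $B\in\M$ and $\bV\in\M^d$ satisfy $\sum_k\delta_k(V_k)=\Delta B$. This is the case, for example, if $\bV=[\bA,B]$. Then $\bT_f^\eps(\bV)\to[f(\bA),B]$ in the operator norm as $\eps\to0$. If in addition $\bV\in L_2(\M)^d$, then $\bT_f(\bV)=[f(\bA),B]$.
\end{lem}

\begin{proof}
By assumption, $\bT_f^\eps(\bV)=[f(\bA),B-R_\eps B]$. We have $\|R_\eps B\|_\infty\leq\|B\|_\infty$ and, by \eqref{heat},
$$\|[A_k,R_\eps B]\|_\infty\leq\|B\|_\infty\int_0^\infty\frac{\eps\exp(-\eps t)}{\sqrt{2t}}\,dt=\sqrt{\pi\eps/2}\,\|B\|_\infty.$$
The continuous functions $h$ on the joint spectrum for which $\|[h(\bA),R_\eps B]\|_\infty\to0$ thus form a closed unital algebra containing the coordinates. By the Weierstrass theorem this algebra contains $f$, which proves the first assertion.

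On $L_2(\M)^d$, the symbols of $\bT_f^\eps$ are $f_k(a,b)|a-b|^2/(|a-b|^2+\eps)$. They converge boundedly and pointwise to $f_k$. So $\bT_f^\eps(\bV)\to\bT_f(\bV)$ in $L_2(\M)$, and the second assertion follows because limits in measure are unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The commutators $[A_k,B]$ lie in $L_1(\M)\cap\M\subset L_2(\M)$. Lemma \ref{commutator} and Theorem \ref{doi} therefore give \eqref{main comm}.

Next, apply \eqref{main comm} in $M_2(\M)$ to
\begin{equation}\label{matrix}
A_k=\begin{pmatrix}X_k&0\\0&Y_k\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation}
The upper right entries of $[A_k,B]$ and $[f(\bA),B]$ are $X_k-Y_k$ and $f(\bX)-f(\bY)$, and all other entries vanish. Since each $X_k-Y_k$ is self-adjoint, the row and column norms agree, and we obtain \eqref{main lip}.

The row and column norms in $L_1$ are at most $d\max_k\|V_k\|_1$, so $c(d)\leq4\sqrt2\,d$. For the lower bound, take $\M=M_d(\mathbb C)$, $X_k=e_{kk}$, $Y_k=0$ and $f(a)=|a|$. Then $\|X_k-Y_k\|_1=1$ for all $k$, while $f(\bX)-f(\bY)$ is the identity matrix, whose weak $L_1$ quasi-norm is $d$. By \eqref{matrix}, the same ratio occurs for commutators. It is unchanged if $B$ is replaced by the self-adjoint operator $B+B^*$.
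\end{proof}

\begin{cor}\label{cor rc}
Let $f,\bA,\bX,\bY$ be as in Theorem \ref{main}, let $B\in\M$ and let $1<p<\infty$. Whenever the right-hand side is finite,
\begin{align*}
\|[f(\bA),B]\|_{1,\infty}&\leq C(1+\log d)\Lf\|[\bA,B]\|_{1,rc},\\
\|[f(\bA),B]\|_p&\leq C\frac{p^2}{p-1}\Lf\|[\bA,B]\|_{p,rc},\\
\|f(\bX)-f(\bY)\|_p&\leq C\frac{p^2}{p-1}\Lf\Big\|\Big(\sum_{k=1}^d(X_k-Y_k)^2\Big)^{1/2}\Big\|_p.
\end{align*}
\end{cor}

\begin{proof}
The first inequality follows from Lemma \ref{commutator} and \eqref{rc 1}. By \eqref{regularized}, the maps $\bT_f^\eps$ satisfy \eqref{rc p} with twice the constant. Being continuous on $L_p(\M)^d$, they satisfy it on that whole space. Take $\bV=[\bA,B]$ and let $\eps\to0$. Lemma \ref{commutator} and the Fatou property give the second inequality. The third follows from the second by \eqref{matrix}.
\end{proof}

\begin{cor}\label{normal}
Let $f:\mathbb C\to\R$ be Lipschitz, let $N,X,Y\in\M$ be normal and let $B\in\M$. If $[N,B]$ and $X-Y$ lie in $L_1(\M)$, then
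\begin{align*}
\|[f(N),B]\|_{1,\infty}&\leq8\Lf\|[N,B]\|_1,\\
\|f(X)-f(Y)\|_{1,\infty}&\leq8\Lf\|X-Y\|_1.
\end{align*}
\end{cor}

\begin{proof}
Write $N=A_1+iA_2$ with $A_1,A_2$ self-adjoint, and put $\bV=([N,B],-i[N,B])$. Then
$$\delta_1(V_1)+\delta_2(V_2)=(\delta_1-i\delta_2)(\delta_1+i\delta_2)B=\Delta B,$$
so $[f(N),B]=\bT_f(\bV)$ by Lemma \ref{commutator}. Both $\|\bV\|_{1,c}$ and $\|\bV\|_{1,r}$ equal $\sqrt2\,\|[N,B]\|_1$, and Theorem \ref{doi} gives the first inequality. For the second, take $N=X\oplus Y$ and $B$ as in \eqref{matrix}.
\end{proof}

\appendix

\section{The Marcinkiewicz lemma}

We record the standard interpolation argument in order to keep track of its constant.

\begin{lem}\label{marcinkiewicz}
Let $\M$ and $\mathcal N$ have finite traces. Let $S:L_2(\M)\to L_2(\mathcal N)$ be a linear contraction such that $\|Sx\|_{1,\infty}\leq\|x\|_1$ for all $x\in L_2(\M)$. Then
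$$\|Sx\|_p\leq\frac{12}{p-1}\|x\|_p,\qquad1<p\leq2,\quad x\in L_2(\M).$$
\end{lem}

\begin{proof}
Let $n(s,y)$ be the trace of the spectral projection $\chi_{(s,\infty)}(|y|)$. Splitting $x=x\chi_{(s,\infty)}(|x|)+x\chi_{[0,s]}(|x|)$, we get
$$n(2s,Sx)\leq s^{-1}\tau\big(|x|\chi_{(s,\infty)}(|x|)\big)+s^{-2}\tau\big(|x|^2\chi_{[0,s]}(|x|)\big).$$
For $1<p<2$, integration against $ps^{p-1}\,ds$ gives
$$\|Sx\|_p^p\leq2^p\Big(\frac p{p-1}+\frac p{2-p}\Big)\|x\|_p^p.$$
For $p\leq3/2$ this bounds the norm of $S$ by $6/(p-1)$. For $3/2\leq p\leq2$, complex interpolation between $L_{3/2}$ and $L_2$ (see \cite{PX}) bounds it by $12$.
\end{proof}

\end{document}
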